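\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}

\begin{document}

\title{Balls and bins with positive feedback in continuous space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
In the balls and bins model with feedback $\alpha>1$ one bin eventually takes over. We ask whether this remains true if a ball can only see its neighbours. Balls arrive in $d$-dimensional space in Poisson batches of time-dependent intensity, and each joins one of two bins with probability proportional to the $\alpha$-th power of the number of nearby balls in that bin. We prove that the bins cannot share the space. For every $\alpha>1$, in every dimension, and from every translation-invariant initial profile, each bounded region is dominated by a single bin with probability tending to one. On a torus of any size this leads to almost sure global dominance, and to monopoly unless the batches grow very fast. This contrasts with interacting urns on a discrete set, where the corresponding conjecture of Launay is false. In $\R^d$ with a symmetric start the dominance never lasts: each bin conquers every bounded region infinitely often. The main step is a proof that the infinite system avoids its unstable equilibria.}
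\end{quote}

{\small {\bf AMS Subject Classification:} Primary 60K35. Secondary 60C05, 62L20.}

\section{Introduction}

In the \emph{balls and bins model with feedback} a new ball joins a bin holding $m$ balls with probability proportional to $m^\alpha$. The bins stand for competing firms or technologies and the balls for their customers, and the purpose of the model is to explain \emph{lock-in}, see~\cite{Ar,DFM}. If $\alpha>1$ then the share of one bin tends to one (\emph{dominance}), and that bin in fact receives all but finitely many balls (\emph{monopoly}), see~\cite{Da,DFM,KK}. Sidorova~\cite{Si} studied the \emph{time-dependent} model, in which $\sigma_n$ balls arrive at time $n$. Under mild regularity conditions she showed that dominance holds whatever the growth of $(\sigma_n)$, whereas monopoly is lost if the growth is too fast. More bins and other feedback functions were treated in~\cite{RT,Sc}.

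In all these models every ball sees the whole system. The network effects behind the feedback are, however, mostly local, as customers follow their neighbours. Does positive feedback still produce a single winner, or can two competitors divide the territory between them?

This question has been studied for urns placed on a discrete set. Launay~\cite{La} considered finitely many urns which are pooled with probability $p$ at each draw, and conjectured that for $\alpha>1$ any $p>0$ leads to a global monopoly. Qin~\cite{Q1} disproved this: two weakly coupled urns can be led by different colours forever. See also~\cite{Xi}, and~\cite{BBCL,HHKR} for other urns on finite graphs. A central tool for such models is Pemantle's theorem~\cite{Pe} that an urn process does not converge to an unstable equilibrium. It is a finite-dimensional result. There is an analogue for non-degenerate equilibria of self-interacting diffusions on compact manifolds~\cite{BR}, but we know of none that applies to infinitely extended systems. Results on infinite graphs, such as~\cite{HHK} for very strong and~\cite{Q2} for weak reinforcement, use other methods.

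We answer the question in continuous homogeneous space, finite or infinite, for all $\alpha>1$ and in all dimensions.

Let $\X$ be either $\R^d$ or a torus $\R^d/\Lambda\mathbb Z^d$ with $\Lambda>2$, where $d\ge1$. Functions on the torus are identified with periodic functions on $\R^d$. The \emph{kernel} $J$ is a bounded even probability density on $\R^d$ of bounded variation, which is continuous and positive on the open unit ball and zero elsewhere. Let $\sigma_0,\sigma_1,\dots$ be positive numbers such that
\[
\tau_n=\sigma_0+\dots+\sigma_n\to\infty,\qquad\text{and put}\qquad \rho_n=\frac{\sigma_{n+1}}{\tau_n}.
\]

At time $n\ge0$ new balls arrive at the points of a Poisson process on $\X$ with intensity $\sigma_n$. Given the past, they choose between two bins independently, and a ball at $x$ chooses the first bin with probability $P_{n-1}(x)$. The \emph{initial profile} $P_{-1}$ is an arbitrary jointly measurable $[0,1]$-valued random field which is \emph{stationary}, that is, invariant in law under translations. We call the start \emph{symmetric} if $P_{-1}\equiv1/2$.

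For $n\ge0$, let $T_n(x)$ be the sum of $J(x-z)$ over the positions $z$ of all balls in the first bin at time $n$. Let $\hat T_n(x)$ be the same sum for the second bin, and $N_n=T_n+\hat T_n$. We set
\[
\Theta_n=\frac{T_n}{N_n},\qquad P_n=\psi(\Theta_n),\qquad\text{where}\quad \psi(s)=\frac{s^\alpha}{s^\alpha+(1-s)^\alpha},
\]
with the convention $0/0=1/2$. If $J$ is constant on the unit ball then a new ball simply applies the classical rule to the balls within distance one.

For a bounded Borel set $A\subset\X$ of positive volume, denote by $S_n(A)$ the proportion of the balls lying in $A$ at time $n$ that belong to the first bin.

Without feedback the two bins become perfectly mixed.

\begin{theorem}\label{t:lin}
Suppose $\alpha=1$, $\X=\R^d$, and the start is symmetric. Then $S_n(A)\to1/2$ in probability for every $A$.
\end{theorem}

For positive feedback we assume that
\begin{itemize}
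\item[(R)] either $\rho_n\to0$, or the Fourier transform $\hat J$ is non-negative.
\end{itemize}
The first alternative allows any kernel and, for example, constant or polynomially growing $(\sigma_n)$. The second allows \emph{every} sequence $(\sigma_n)$. It holds, for example, if $J(x)$ is proportional to the volume of the overlap of two balls of radius $1/2$ centred at $0$ and $x$. The following is our main result.

\begin{theorem}[Local dominance]\label{t:main}
Let $\alpha>1$ and assume {\rm (R)}. Then for every initial profile and every bounded Borel set $A$ of positive volume
\[
\min\{S_n(A),1-S_n(A)\}\to0\qquad\text{in probability.}
\]
\end{theorem}

\begin{remark}
The set $A$ may be arbitrarily large compared with the range of interaction. The initial profile may be a randomly shifted pattern of very wide stripes, each owned by one bin, with $\sigma_0$ and $\alpha$ as large as we like. Every such division of the territory eventually collapses.
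\end{remark}

What happens along a single trajectory depends on whether the space is finite. On a torus, let $\mathcal D$ be the event that $S_n(\X)$ converges to $0$ or to $1$, and $\mathcal M$ the event that one of the bins receives only finitely many balls.

\begin{theorem}[Finite volume]\label{t:torus}
Let $\X$ be a torus, let $\alpha>1$ and assume {\rm (R)}. Then $\P(\mathcal D)=1$. If $(\rho_n)$ is bounded then $\P(\mathcal M)=1$.
\end{theorem}

\begin{remark}
Applying a uniform random shift, we see that this holds for every deterministic initial profile as well. So the phenomenon conjectured by Launay does occur in continuous space, however weak the coupling between distant regions is. Some restriction on $(\sigma_n)$ is needed for monopoly already in the non-spatial model, see~\cite{Si}.
\end{remark}

\begin{theorem}[Infinite volume]\label{t:space}
Let $\X=\R^d$, let $\alpha>1$, assume {\rm (R)}, and let the start be symmetric. Then almost surely, for all non-empty bounded open sets $A$,
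\[
\liminf_{n\to\infty}S_n(A)=0\qquad\text{and}\qquad\limsup_{n\to\infty}S_n(A)=1.
\]
\end{theorem}

\begin{remark}
Thus in infinite space there is no lock-in, not even locally, for any strength of the feedback. It is perhaps surprising that the dimension plays no r\^ole. The nearest-neighbour voter model clusters only if $d\le2$, see~\cite{HL}. For the zero-temperature Ising dynamics on $\mathbb Z^d$, which is the standard model of local majority, every spin flips infinitely often if $d\le2$, see~\cite{NNS}, and to our knowledge the case $d\ge3$ is open.
\end{remark}

\begin{remark}
We obtain no rate in Theorem~\ref{t:main}, and we do not determine which bin prevails in $\R^d$ after an asymmetric start. The proof uses a monotonicity which is special to two bins.
\end{remark}

Let us describe the idea of the proof. On the time scale $t_n=\sum_{k<n}\sigma_{k+1}/\tau_{k+1}$ the field $\Theta_n$ is a noisy discretisation of the equation $\partial_tu=J*\psi(u)-u$. This equation has an energy, so the system slows down and spends most of its time close to equilibria $u=J*\psi(u)$. Apart from the constants $0$, $1/2$ and $1$, these include spatial patterns. All stationary patterns are unstable, because $|\nabla u|$ grows under the linearised dynamics. The difficulty is to show that instability matters. The patterns are not classified, their instability can be arbitrarily weak, the noise vanishes at least exponentially fast in $t_n$, and the system need not converge but may drift from one pattern to another.

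To deal with this we give the first bin an advantage which is too small to be detected statistically. By monotonicity the resulting discrepancy $W$ is non-negative, and so it has to remain small. While it is small it follows the linearised dynamics. We show that near the interfaces it cannot become much smaller than it was initially either. Hence $\log W$ has no drift there, which forces all limiting patterns to be stable, and only the constants $0$ and $1$ remain.

Several ingredients have precedents. The energy is of the type used for Kac potentials in~\cite{DOPT}. Testing stability with $|\nabla u|$ goes back to the theorem of Casten, Holland and Matano~\cite{CH,Ma}; see~\cite{CCM} for periodic non-local equations on the line. A monotone coupling with a slightly perturbed process was used by Tarr\`es~\cite{Ta} for reinforced walks. The comparison of an advantage with a translation of the interface is in the spirit of~\cite{FM}, our form of the stability inequality is modelled on~\cite{DV}, and the last step of Theorem~\ref{t:space} uses ergodicity as in~\cite{NNS}.

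Section~\ref{s:noise} contains estimates of the noise, and Section~\ref{s:lin} the proof of Theorem~\ref{t:lin}. The energy is studied in Section~\ref{s:energy}. We introduce the advantage and bound its effect from above in Section~\ref{s:adv}, and from below in Section~\ref{s:pers}. In Section~\ref{s:away} we show that limiting profiles are stable and hence constant. Theorems~\ref{t:main} and~\ref{t:space} are proved in Section~\ref{s:local}, and Theorem~\ref{t:torus} in Section~\ref{s:torus}.

We end with some notation. Let
\[
\gamma_n=\frac{\sigma_{n+1}}{\tau_{n+1}},\qquad U_n=\frac1{\tau_n}\sum_{k=0}^n\sigma_kP_{k-1},\qquad u_n=J*U_n,\qquad Z_n=P_n-U_n,
\]
so that $U_{n+1}=U_n+\gamma_nZ_n$. Since $\gamma_n=1-\tau_n/\tau_{n+1}$, we have $\sum\gamma_n=\infty$, and telescoping gives
\begin{equation}\label{gam}
\sum_{n=k}^{m-1}\gamma_n\le\log\frac{\tau_m}{\tau_k},\qquad
\sum_{n\ge m}\frac{\gamma_n}{\tau_n}=\frac1{\tau_m},\qquad
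\sum_{n\ge m}\frac{\gamma_n}{\sqrt{\tau_n}}\le\frac2{\sqrt{\tau_m}}.
\end{equation}

Expectations and probabilities involving stationary fields are taken at the origin. As $J$ is even, bounded jointly stationary fields satisfy
\begin{equation}\label{sym}
\E[f\,(J*g)]=\E[g\,(J*f)].
\end{equation}
The gradient $\nabla J$ is a finite vector-valued measure, whose total variation we denote by $L$. If $0\le f\le1$ then $J*f$ is $L$-Lipschitz, with gradient $\nabla J*f$ almost everywhere.

With $r=\log\frac s{1-s}$ we have $\psi'(s)=\alpha\cosh^2(r/2)/\cosh^2(\alpha r/2)$. Hence, for $\alpha>1$,
\[
0<\psi'\le\psi'(1/2)=\alpha\ \text{ on }(0,1),\qquad\psi'(0)=0,\qquad\psi(s)<s\ \text{ on }(0,1/2).
\]
Moreover, $\psi(1-s)=1-\psi(s)$, and $\psi'$ is H\"older continuous with exponent $\beta=\min\{1,\alpha-1\}$. Positive constants $c,C$ may change from line to line and do not depend on the time indices.

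\section{Some properties of the noise}\label{s:noise}

We construct the model as follows. For each $k\ge0$ take two unit-rate Poisson processes on $\X\times[0,\infty)$, all independent of each other and of $P_{-1}$. The balls joining the first bin at time $k$ are given by the points of the first process below the graph of $\sigma_kP_{k-1}$. Those joining the second bin are given by the points of the second process below the graph of $\sigma_k(1-P_{k-1})$. Let $\F_k$ be generated by $P_{-1}$ and the processes with indices up to $k$.

\begin{lemma}\label{l:conc}
Let $\Pi_k$ be $\F_k$-measurable point processes on $\X$ which, given $\F_{k-1}$, are Poisson with bounded intensities $\lambda_k$. Fix $x$ and $n$, and let
\[
\Sigma=\sum_{k\le n}\sum_{z\in\Pi_k}J(x-z),\qquad \bar\Sigma=\sum_{k\le n}J*\lambda_k(x).
\]
Then $\E(\Sigma-\bar\Sigma)^2\le C\,\E\bar\Sigma$, and $\P(|\Sigma-\bar\Sigma|>\e\bar\Sigma+r)\le2e^{-c\e r}$ for $\e\in(0,1]$ and $r>0$.
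\end{lemma}

\begin{proof}
The first bound follows from the orthogonality of martingale increments. Let $s=\e/\|J\|_\infty$. The formula for the Laplace functional of a Poisson process and the inequality $e^z-1-z\le z^2$, $|z|\le1$, give $\E\exp\{\pm s(\Sigma-\bar\Sigma)-s\e\bar\Sigma\}\le1$ by successive conditioning. Now apply Markov's inequality.
\end{proof}

We call $\bar\Sigma$ the \emph{compensator} of $\Sigma$. To pass to proportions we use
\begin{equation}\label{ratio}
\Big|\frac{a'}{a'+b'}-\frac a{a+b}\Big|\le\frac{|a-a'|+|b-b'|}{a+b},
\end{equation}
which holds for non-negative numbers with $a+b>0$, also if $a'=b'=0$.

\begin{lemma}\label{l:noise}
We have $\E|\Theta_n-u_n|\le C\tau_n^{-1/2}$ and, for $\e\in(0,1]$,
\[
\P\big(|\Theta_n-u_n|>3\e\ \text{ or }\ N_n>(1+3\e)\tau_n\big)\le4e^{-c\e^2\tau_n}.
\]
Further, for each $A$, almost surely the number of balls in $A$ is asymptotic to $\tau_n|A|$ and
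\begin{equation}\label{lln}
S_n(A)-\frac1{|A|}\int_AU_n\to0.
\end{equation}
\end{lemma}

\begin{proof}
The compensators of $T_n$ and $\hat T_n$ are $\tau_nu_n$ and $\tau_n(1-u_n)$. The first two claims follow from~\eqref{ratio} and Lemma~\ref{l:conc} with $r=\e\tau_n$. The number of balls of the first bin in $A$, minus $\tau_n\int_AU_n$, is a martingale whose $n$-th increment has variance at most $\sigma_n|A|$. As $\sum\sigma_n/\tau_n^2<\infty$, it is almost surely $o(\tau_n)$ by Kronecker's lemma. The same applies to the second bin.
\end{proof}

\section{The case without feedback}\label{s:lin}

\begin{proof}[Proof of Theorem~\ref{t:lin}]
For $\alpha=1$ we have
\[
u_{n+1}=(1-\gamma_n)u_n+\gamma_nJ*u_n+\gamma_nJ*(\Theta_n-u_n).
\]
By Lemma~\ref{l:noise} and~\eqref{gam}, $\E|u_n-\nu_{m,n}*u_m|\le C\tau_m^{-1/2}$ for $n\ge m$, where $\nu_{m,n}$ is the probability measure with Fourier transform $\prod_{k=m}^{n-1}(1-\gamma_k+\gamma_k\hat J)$. Off the origin $|\hat J|<1$, so this product tends to zero there as $n\to\infty$.

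The field $u_m$ has mean $1/2$ and a finite range of dependence, so its spectral measure has a density. By dominated convergence the variance of $\nu_{m,n}*u_m$ tends to zero. Letting $m\to\infty$ we get $u_n\to1/2$ in $L^1$. The same then holds for $P_n=\Theta_n$ and for the averages $U_n$, and it remains to use~\eqref{lln}.
\end{proof}

From now on $\alpha>1$ and (R) holds.

\section{Slowing down}\label{s:energy}

Let $H(s)=\int_0^s\psi^{-1}$. The function $H(s)-s^2/2$ vanishes at $0$ and $1$ and is positive in between. We define the \emph{energy} of a stationary $[0,1]$-valued field $U$ by
\begin{equation}\label{energy}
\En(U)=\E\Big[H(U)-\frac12U(J*U)\Big]
=\E\Big[H(U)-\frac{U^2}2\Big]+\frac14\int J(z)\,\E\big(U(z)-U(0)\big)^2dz.
\end{equation}
It is non-negative, and $|\En(U)-\En(U')|\le2\E|U-U'|$ for jointly stationary $U,U'$.

\begin{lemma}\label{l:energy}
The sequence $\En(U_n)$ converges, and $\sum_n\gamma_n\E Z_n^2<\infty$.
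\end{lemma}

\begin{proof}
The difference quotients of $H'=\psi^{-1}$ are at least $1/\alpha$, and $H'(P_n)=\Theta_n$. Hence
\[
H(U_{n+1})-H(U_n)\le\gamma_n\big(H(P_n)-H(U_n)\big)\le\gamma_n\Big(\Theta_nZ_n-\frac{Z_n^2}{2\alpha}\Big).
\]
Together with~\eqref{sym} this gives
\[
\En(U_{n+1})-\En(U_n)\le\gamma_n\E|\Theta_n-u_n|-\frac{\gamma_n}{2\alpha}\E Z_n^2-\frac{\gamma_n^2}2\E[Z_n(J*Z_n)].
\]
If $\hat J\ge0$ then the last expectation is non-negative by Bochner's theorem. Otherwise $\gamma_n\to0$, and we bound its modulus by $\E Z_n^2$. In both cases, for large $n$,
\[
\En(U_{n+1})-\En(U_n)\le C\gamma_n\tau_n^{-1/2}-\frac{\gamma_n}{4\alpha}\E Z_n^2.
\]
The first term is summable by~\eqref{gam}, and both claims follow.
\end{proof}

The next three sections are needed to show that the limit of the energy is zero.

\section{An undetectable advantage}\label{s:adv}

In Sections~\ref{s:adv}--\ref{s:away} the time $m$ is assumed to be sufficiently large, and $o(\cdot)$ refers to $m\to\infty$. We write $\tau=\tau_m$ and
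\[
\ell=\log\tau,\qquad\mu=\ell^{-2},\qquad\e=\tau^{-1/20},\qquad\delta=\tau^{-1/10},\qquad\theta=\tau^{-3/5}.
\]
We observe the process from time $m$ until the first time $M$ for which
\[
\Gamma=\sum_{n=m}^{M-1}\gamma_n\ge\ell^2.
\]
Note that $\Gamma\le\ell^2+1$.

Let $m_0\le m$ be the first index with $\tau_{m_0}\ge\sqrt\tau$. Put $\theta_k=\theta$ for $m_0\le k\le m$ and $\theta_k=0$ otherwise. The \emph{favoured} process, marked by the superscript $+$, is built from the same initial profile and the same Poisson processes as the original one, but with the intensities
\[
\sigma_k(1+\theta_k)P^+_{k-1}\qquad\text{and}\qquad\sigma_k(1-\theta_k)(1-P^+_{k-1})
\]
for the two bins. By induction its first bin contains the original first bin, and its second bin is contained in the original second bin. In particular,
\[
\Delta_n=P_n^+-P_n\ge0.
\]
We measure the discrepancy by the $[0,1]$-valued fields
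\begin{equation}\label{W}
W_m=\tfrac12\theta\delta\,\one\{\delta<u_m<1-\delta\},\qquad W_{n+1}=(1-\gamma_n)W_n+\gamma_nJ*\Delta_n,\quad n\ge m.
\end{equation}

\begin{lemma}\label{l:upper}
For $m\le n\le M$ we have $\P(W_n>\e)\le\tau^{-1/25}$.
\end{lemma}

\begin{proof}
Let $|x|$ be the distance to the origin in $\X$, and let $R=\ell^3$. Consider a third process, marked by $\circ$, in which $\theta_k$ is replaced by $\theta_k\one\{|x|\le R\}$. It lies between the other two.

First we compare it with the original process. The relative entropy of a Poisson process of intensity $(1+h)\lambda$ with respect to one of intensity $\lambda$ is
\[
\int\big((1+h)\log(1+h)-h\big)\lambda\le\int h^2\lambda.
\]
By the chain rule, the relative entropy of the third process up to time $M$ with respect to the original one is at most $C\theta^2\tau R^d$. Pinsker's inequality yields
\begin{equation}\label{pinsker}
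\E P_n^\circ(0)-\E P_n(0)\le C\tau^{-1/10}R^{d/2}.
\end{equation}

Next we compare it with the favoured process. Let
\[
d_n(x)=\frac1{\tau_n}\E\big[T_n^+-T_n^\circ+\hat T_n^\circ-\hat T_n^+\big](x),\qquad b(x)=e^{|x|-R}+e^{-c\sqrt\tau}.
\]
The compensator of $N_n^+$ is at least $(1-\theta)\tau_n$. So for $n\ge m_0$ Lemma~\ref{l:conc} gives $\P(N_n^+(x)<\tau_n/2)\le2e^{-c\sqrt\tau}$, and by~\eqref{ratio}
\[
\E(P_n^+-P_n^\circ)\le C(d_n+b).
\]
At time $k$ the differences between the intensities of the two processes add up to
\[
\sigma_k\big[2(P^+_{k-1}-P^\circ_{k-1})+\theta_k\one\{|x|>R\}\big].
\]
The processes agree before time $m_0$, and $J*b\le eb$. Therefore $d_{m_0}\le eb$ and
\[
d_{n+1}\le(1-\gamma_n)d_n+C\gamma_nJ*(d_n+b),\qquad n\ge m_0.
\]
By induction and~\eqref{gam}, $d_n\le eb\exp\{C\sum_{k=m_0}^{n-1}\gamma_k\}\le e^{C\ell^2}b$ for $n\le M$. Hence $\E(P_n^+-P_n^\circ)(0)\le1/\tau$.

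Combining this with~\eqref{pinsker} and~\eqref{W} we get $\E W_n\le\tau^{-1/11}$, and Markov's inequality completes the proof.
\end{proof}

We now show that a small discrepancy grows at least as the linearised dynamics prescribes. We linearise around a slight modification $y_n$ of $u_n$. Let
\[
y_m=\min\{\max\{u_m,\delta\},1-\delta\},\qquad v_m=(\nabla J*U_m)\,\one\{\delta<u_m<1-\delta\},
\]
and, for $n\ge m$,
\begin{equation}\label{yv}
y_{n+1}=(1-\gamma_n)y_n+\gamma_nJ*P_n,\qquad v_{n+1}=(1-\gamma_n)v_n+\gamma_n\nabla J*P_n.
\end{equation}
Then $y_n$ is $[0,1]$-valued and $L$-Lipschitz, $|y_n-u_n|\le\delta$, $|v_n|\le L$, and $v_n=\nabla y_n$ almost everywhere. Denote
\[
a_n=\psi'(y_n),\qquad\xi_n=P_n-\psi(y_n).
\]

\begin{lemma}\label{l:step}
For $n\ge m$ there are events $\mathcal G_n(x)$, jointly stationary with the original and favoured processes, such that $\P(\mathcal G_n(x)^c)\le q:=Ce^{-c\tau^{1/20}}$. On $\mathcal G_n(x)$ we have, at the point $x$, $|\xi_n|\le C\e$ and
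\begin{equation}\label{step}
\Delta_n\ge(a_n-C\e^\beta)w-\alpha\tau^{-9/10}\qquad\text{for all }0\le w\le\min\{W_n,\e\}.
\end{equation}
\end{lemma}

\begin{proof}
At time $k$, the extra balls in the first bin and the missing balls in the second bin of the favoured process form conditionally Poisson processes with intensities
\[
\sigma_k\big[\theta_kP_{k-1}+(1+\theta_k)\Delta_{k-1}\big]\qquad\text{and}\qquad\sigma_k\big[\theta_k(1-P_{k-1})+(1-\theta_k)\Delta_{k-1}\big].
\]
The times $k\le m$ contribute at least $\theta(\tau u_m-\sqrt\tau)_+$ and $\theta(\tau(1-u_m)-\sqrt\tau)_+$ to the compensators of $T_n^+-T_n$ and $\hat T_n-\hat T_n^+$, respectively. Hence both compensators are at least
\[
\tau W_m+\sum_{k=m+1}^n\sigma_kJ*\Delta_{k-1}=\tau_nW_n.
\]
Let $\mathcal G_n(x)$ be the event that, at $x$, both differences are at least $(1-\e)\tau_nW_n-\tau^{1/10}$, that $|\Theta_n-u_n|\le3\e$, and that $N_n\le(1+3\e)\tau_n$. Its probability is as claimed by Lemmas~\ref{l:conc} and~\ref{l:noise}. On this event $|\Theta_n-y_n|\le4\e$, so $|\xi_n|\le C\e$.

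If both differences are at least $r>0$ then $\Theta_n^+\ge(T_n+r)/N_n$. Since always $\Theta_n^+\ge\Theta_n$, on $\mathcal G_n(x)$ we get
\[
\Theta_n^+-\Theta_n\ge h:=\big((1-4\e)w-\tau^{-9/10}\big)_+.
\]
As $h\le w\le\e$, we have $|\psi'-a_n|\le C\e^\beta$ on $[\Theta_n,\Theta_n+h]$. Thus $\Delta_n\ge a_nh-C\e^\beta w$, which implies~\eqref{step}.
\end{proof}

\section{Persistence of the advantage}\label{s:pers}

In a region held by one bin the discrepancy is quickly forgotten. We show that this does not happen elsewhere. The function $|v_n|$ is an approximate subsolution of the linearised dynamics, which protects the discrepancy where $y_n$ varies. To absorb the errors, and to cover the regions where $y_n$ is close to the constant $1/2$, we add a strict subsolution of the non-spatial model.

\begin{lemma}\label{l:Phi}
There is a smooth function $\Phi$ on $[0,1]$ with $\Phi(0)=\Phi(1)<0<\Phi(1/2)$, and a constant $C_1$, such that for all $\gamma\in[0,1]$ and all $L$-Lipschitz $y:\R^d\to[0,1]$
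\begin{equation}\label{Phi}
\Phi\big((1-\gamma)y+\gamma J*\psi(y)\big)\le(1-\gamma)\Phi(y)+\gamma J*\big(\psi'(y)\Phi(y)\big)+C_1\gamma J*|\nabla\psi(y)|-3\gamma.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} For a function $f$ on $[0,1]$ write
\[
Df(s)=f\big((1-\gamma)s+\gamma\psi(s)\big)-\big(1-\gamma+\gamma\psi'(s)\big)f(s).
\]
We first find $\Phi$, symmetric about $1/2$, with $D\Phi\le-4\gamma$. It suffices to consider $s\le1/2$.

Choose $0<s_0<s_1<1/2$ such that $\psi'\le1/2$ on $[0,s_1]$. Let $\Phi_0(s)=e^{-K(1/2-s)^2}$ and $c_1=\frac12\log\alpha$. For all large $K$,
\[
2K(1/2-s)(s-\psi(s))+\log\psi'(s)\ge c_1\qquad\text{on }[s_0,1/2].
\]
On this interval we therefore have
\[
\Phi_0\big((1-\gamma)s+\gamma\psi(s)\big)\le\Phi_0(s)\,\psi'(s)^\gamma e^{-c_1\gamma}\le\Phi_0(s)\big(1-\gamma+\gamma\psi'(s)\big)e^{-c_1\gamma}.
\]
So $D\Phi_0\le-c_2\gamma\Phi_0$ on $[s_0,1/2]$, with $c_2>0$ independent of $K$. On $[0,s_0]$ the monotonicity of $\Phi_0$ gives $D\Phi_0\le\gamma\Phi_0(s_0)$.

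Let $\Phi=\Phi_0-4\Phi_0(s_0)$, so that $D\Phi=D\Phi_0+4\gamma(\psi'-1)\Phi_0(s_0)$. This is at most $-\gamma\Phi_0(s_0)$ on $[0,s_1]$, and at most $-\gamma\big(c_2\Phi_0(s_1)-4\alpha\Phi_0(s_0)\big)$ on $[s_1,1/2]$. Fix $K$ so large that the last bracket and $\Phi(1/2)$ are positive, and multiply $\Phi$ by a large constant.

\emph{Step 2.} It remains to show that, at the origin,
\[
\|\Phi'\|_\infty\big|J*\psi(y)-\psi(y)\big|+\big|J*(\psi'(y)\Phi(y))-\psi'(y)\Phi(y)\big|\le1+C_1J*|\nabla\psi(y)|.
\]
The left-hand side is bounded. If there were no such $C_1$, it would exceed one along a sequence of functions $y$ for which $J*|\nabla\psi(y)|(0)\to0$. A subsequence converges uniformly on the closed unit ball. The limit is constant, because $J$ is bounded below on compact subsets of the open ball and $\psi$ is strictly increasing. So the left-hand side tends to zero, which is a contradiction.
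\end{proof}

Define
\[
G_n=|v_n|+\mu\Phi(y_n).
\]

\begin{prop}\label{p:lower}
Let $c_0>0$. If $m$ is large enough then, for $m\le n\le M$,
\[
\P\big(G_n\ge c_0\mu\ \text{ and }\ W_n<\tau^{-3/4}\big)\le1/\tau.
\]
\end{prop}

\begin{proof}
\emph{Step 1.} We derive a recursive inequality for $G_n$. Let
\[
\zeta_n=|\nabla J|*|\xi_n|+\|\Phi'\|_\infty J*|\xi_n|.
\]
By Lemma~\ref{l:step} we have $|\xi_n|\le C\e+\one_{\mathcal G_n^c}$. Since $\e=o(\mu)$, this gives $\E(\zeta_n-\mu)_+\le Cq$.

Using $\nabla J*\psi(y_n)=J*(a_nv_n)$, \eqref{yv} and~\eqref{Phi}, we obtain
\[
G_{n+1}\le(1-\gamma_n)G_n+\gamma_nJ*(a_nG_n)+C_1\mu\gamma_nJ*(a_n|v_n|)-3\mu\gamma_n+\gamma_n\zeta_n.
\]
Put $\kappa=1+C_1\mu$ and $g_n=(a_nG_n-\mu)_+$. As $|v_n|\le G_n+C\mu$ and $a_nG_n\le g_n+\mu$, for small $\mu$ we get
\begin{equation}\label{G}
(G_{n+1})_+\le(1-\gamma_n)(G_n)_++\kappa\gamma_nJ*g_n+\gamma_n(\zeta_n-\mu)_+.
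\end{equation}

\emph{Step 2.} To remove the factor $\kappa$ we pass to $Y_n=(G_n)_+^{p}$ with $p=1+\mu$. Note that $Y_n\le(L+1)^2$. By H\"older's inequality with exponents $p$ and $p/\mu$,
\begin{align*}
&\big[(1-\gamma_n)(G_n)_++\kappa\gamma_nJ*g_n\big]^p\\
&\qquad\le\big[(1-\gamma_n)Y_n+\gamma_n\alpha^{-\mu}J*g_n^p\big]\,\big[1-\gamma_n+\gamma_n\alpha\kappa^{p/\mu}\big]^\mu.
\end{align*}
As $\kappa^{p/\mu}\le e^{2C_1}$, the last factor is at most $e^{C_2\mu\gamma_n}$ for a constant $C_2$. Where $g_n>0$ we have $G_n>\mu/\alpha$, and so $G_n^\mu\ge1/2$. At such points
\[
\alpha^{-\mu}g_n^p\le G_n^\mu(a_nG_n-\mu)\le a_nY_n-\mu/2.
\]
The maps $s\mapsto s^p$ are uniformly Lipschitz on bounded sets, so~\eqref{G} implies
\begin{equation}\label{Y}
Y_{n+1}\le e^{C_2\mu\gamma_n}\big[(1-\gamma_n)Y_n+\gamma_nJ*(a_nY_n-\mu/2)_+\big]+C\gamma_n(\zeta_n-\mu)_+.
\end{equation}

\emph{Step 3.} We compare $Y_n$ with $W_n$. Define the numbers
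\[
w_m=\frac{\theta\delta}{2(L+1)^2},\qquad w_{n+1}=e^{-C_2\mu\gamma_n}w_n.
\]
Since $\mu\Gamma\le2$, we have $c\tau^{-7/10}\le w_n\le C\tau^{-7/10}$ for $m\le n\le M$. Let
\[
D_n=(w_nY_n-W_n)_+.
\]
Where $u_m\notin(\delta,1-\delta)$ we have $v_m=0$ and $\Phi(y_m)<0$, so that $Y_m=0$. Hence $D_m=0$ everywhere.

On $\mathcal G_n(x)$ we apply~\eqref{step} with $w=\min\{W_n,w_nY_n\}=w_nY_n-D_n$. Since $\e^\beta w_n+\tau^{-9/10}=o(\mu w_n)$, it gives $\Delta_n\ge w_n(a_nY_n-\mu/2)-\alpha D_n$. As $\Delta_n\ge0$, we have everywhere
\[
w_n(a_nY_n-\mu/2)_+\le\Delta_n+\alpha D_n+\one_{\mathcal G_n^c}.
\]
Multiplying~\eqref{Y} by $w_{n+1}$, subtracting~\eqref{W}, and using stationarity, we arrive at
\[
\E D_{n+1}\le(1+\alpha\gamma_n)\E D_n+C\gamma_nq.
\]
Thus $\E D_n\le Cqe^{\alpha\Gamma}\le\tau^{-2}$ for $n\le M$. On the event in the statement, $w_nY_n\ge c\tau^{-7/10}(c_0\mu)^2\ge2\tau^{-3/4}$, and so $D_n\ge\tau^{-3/4}$. It remains to apply Markov's inequality.
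\end{proof}

\section{Getting away from the patterns}\label{s:away}

Let $\mathcal K$ be the space of $L$-Lipschitz functions $\R^d\to[0,1]$, which is compact under locally uniform convergence. Consider the stationary laws
\[
\pi_m=\frac1\Gamma\sum_{n=m}^{M-1}\gamma_n\,\mathrm{Law}(y_n)
\]
on $\mathcal K$. We fix a subsequence along which $\pi_m$ converges weakly, and let $y$ be a stationary random function with the limiting law. Our aim is to show that $y\equiv0$ or $y\equiv1$ almost surely.

Call a Lipschitz function $f:[0,1]\times\{|v|\le L\}\to[0,\infty)$ \emph{admissible} if its support is a compact subset of
\[
\big\{(s,v):\ 0<s<1,\text{ and either }v\ne0\text{ or }\Phi(s)>0\big\}.
\]

\begin{prop}\label{p:stable}
Almost surely $y=J*\psi(y)$, and in particular $y$ is continuously differentiable. For every admissible $f$, the field $\phi=f(y,\nabla y)$ satisfies
\begin{equation}\label{stable}
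\E\Big[\phi\,(J*\phi)\log\frac{\psi'(y)\,J*\phi}{\phi}\Big]\le0,
\end{equation}
where the integrand is zero if $\phi\,(J*\phi)=0$.
\end{prop}

\begin{proof}
\emph{Step 1.} We show that the profile moves slowly. By~\eqref{yv},
\begin{align*}
y_{n+1}-y_n&=\gamma_n(J*P_n-y_n)=\gamma_n\Big[J*Z_n-\frac\tau{\tau_n}(y_m-u_m)\Big],\\
v_{n+1}-v_n&=\gamma_n(\nabla J*P_n-v_n)=\gamma_n\Big[\nabla J*Z_n-\frac\tau{\tau_n}(v_m-\nabla J*U_m)\Big].
\end{align*}
By~\eqref{gam}, the Cauchy--Schwarz inequality and Lemma~\ref{l:energy},
\begin{equation}\label{var}
\sum_{n=m}^{M-1}\E\big(|y_{n+1}-y_n|+|v_{n+1}-v_n|\big)\le C\Big(\Gamma\sum_{n\ge m}\gamma_n\E Z_n^2\Big)^{1/2}+C=o(\ell).
\end{equation}
Since $\E|\xi_n|\le C\e$, it follows from~\eqref{var} and Lemma~\ref{l:energy} that
\begin{equation}\label{eq}
\frac1\Gamma\sum_{n=m}^{M-1}\gamma_n\E\Big(|J*\psi(y_n)-y_n|+|\nabla J*\psi(y_n)-v_n|+|\psi(y_n)-U_n|\Big)\to0.
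\end{equation}
Hence $y=J*\psi(y)$, and $\nabla y=\nabla J*\psi(y)$ is continuous.

\emph{Step 2.} We bound the growth of $\log W_n$ from below. Fix $f$, on which the constants may now depend, and let
\[
\phi_n=f(y_n,v_n),\qquad\chi_n=\phi_n\,(J*\phi_n),\qquad h_n=\log(W_n+\omega),\qquad\omega=1/\tau.
\]
By~\eqref{W} and concavity of the logarithm,
\[
h_{n+1}-h_n\ge\gamma_n\big[\log\big(J*(\Delta_n+\omega)\big)-h_n\big].
\]
Where $\chi_n(x)>0$ we apply Jensen's inequality with the probability density $z\mapsto J(x-z)\phi_n(z)/(J*\phi_n)(x)$. This gives
\[
\chi_n\log\big(J*(\Delta_n+\omega)\big)\ge\phi_n\;J*\Big(\phi_n\log\frac{\Delta_n+\omega}{\phi_n}\Big)+\chi_n\log(J*\phi_n).
\]
Taking expectations and using~\eqref{sym}, we get
\begin{equation}\label{jensen}
\E[\chi_n(h_{n+1}-h_n)]\ge\gamma_n\E\Big[\chi_n\log\Big(\frac{\Delta_n+\omega}{W_n+\omega}\cdot\frac{J*\phi_n}{\phi_n}\Big)\Big].
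\end{equation}

As $f$ is admissible, there is $c_0>0$ such that, for large $m$, $\phi_n>0$ implies $a_n\ge c_0$ and $G_n\ge c_0\mu$. By Lemmas~\ref{l:upper} and~\ref{l:step} and Proposition~\ref{p:lower}, outside an event of probability $C\tau^{-1/25}$ it also implies that $\tau^{-3/4}\le W_n\le\e$ and that~\eqref{step} holds with $w=W_n$. In that case
\[
\frac{\Delta_n+\omega}{W_n+\omega}\ge(1-o(1))\,a_n.
\]
On the exceptional event the ratio is at least $\omega/2$, which costs at most $C\ell\tau^{-1/25}$ in the expectation. Therefore, uniformly in $m\le n<M$,
\begin{equation}\label{growth}
\E[\chi_n(h_{n+1}-h_n)]\ge\gamma_n\big(Q_n-o(1)\big),\qquad Q_n=\E\Big[\chi_n\log\frac{a_n\,J*\phi_n}{\phi_n}\Big].
\end{equation}

\emph{Step 3.} We have $|h_n|\le\ell$, and $f$ is bounded and Lipschitz. Summation by parts and~\eqref{var} give
\[
\sum_{n=m}^{M-1}\E[\chi_n(h_{n+1}-h_n)]\le C\ell+\ell\sum_{n=m}^{M-1}\E|\chi_{n+1}-\chi_n|=o(\ell^2).
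\]
Since $\Gamma\ge\ell^2$, it follows from~\eqref{growth} that $\limsup\Gamma^{-1}\sum_{n=m}^{M-1}\gamma_nQ_n\le0$.

The integrand of $Q_n$ equals
\[
\phi_n\,(J*\phi_n)\log(J*\phi_n)+(J*\phi_n)\big(\phi_n\log a_n-\phi_n\log\phi_n\big),
\]
which is a bounded uniformly continuous function of the values of $y_n$, $v_n$ and $J*\phi_n$ at the origin. By~\eqref{eq} we may replace $v_n$ by $\nabla J*\psi(y_n)$ at the cost of $o(1)$ in the average. The integrand then becomes a continuous function of $y_n\in\mathcal K$, and~\eqref{stable} follows from weak convergence.
\end{proof}

\begin{prop}\label{p:const}
Almost surely $y\equiv0$ or $y\equiv1$.
\end{prop}

\begin{proof}
Let $v=\nabla y$ and $a=\psi'(y)$. Differentiating $y=J*\psi(y)$ we get $v=J*(av)$, so
\[
V:=J*(a|v|)\ge|v|.
\]
For $\eta>0$ the function $f(s,v)=(\psi'(s)|v|-\eta)_+$ is admissible. Letting $\eta\to0$ in~\eqref{stable}, we obtain by bounded convergence
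\[
\E\Big[a|v|\,V\log\frac V{|v|}\Big]\le0.
\]
The integrand is non-negative. Moreover, $v\ne0$ implies $0<y<1$, and hence $a>0$. By stationarity and continuity, almost surely $V=|v|$ on the whole set $\{v\ne0\}$.

Suppose that $v$ is not identically zero. Take a unit vector $\mathbf e$ for which the set $O$ of points where $v$ is a positive multiple of $\mathbf e$ is non-empty. At $x\in O$ there is equality in $|J*(av)|\le J*(a|v|)$. So $v$ is a non-negative multiple of $\mathbf e$ throughout the open unit ball around $x$, and hence $O$ is open. If $x$ is a limit of points of $O$ then, on the open unit ball around $x$, the field $v$ is again a non-negative multiple of $\mathbf e$ and is not identically zero. The identity $v=J*(av)$ then gives $x\in O$. Thus $O=\R^d$.

In this case $y$ is monotone along the lines parallel to $\mathbf e$ and constant in the orthogonal directions. As $0\le y\le1$, we get $\int_{|x|\le R}|v|\le CR^{d-1}$, which is also true if $v\equiv0$. By stationarity $\E|v|\le C/R$ for all $R$. So $y$ is almost surely a constant, and this constant is a fixed point of $\psi$.

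Finally, take an admissible $f$ depending only on $s$, with $f(1/2)=1$. Then~\eqref{stable} reads $\P(y\equiv1/2)\log\alpha\le0$, which excludes the fixed point $1/2$.
\end{proof}

\section{Local dominance}\label{s:local}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The energy $\En(\psi(y_n))$ is the expectation of a continuous function of $y_n\in\mathcal K$. By Lemma~\ref{l:energy}, \eqref{eq} and Proposition~\ref{p:const}, along the chosen subsequence
\[
\lim_{n\to\infty}\En(U_n)=\lim_m\frac1\Gamma\sum_{n=m}^{M-1}\gamma_n\En(U_n)=\lim_m\frac1\Gamma\sum_{n=m}^{M-1}\gamma_n\En(\psi(y_n))=\En(\psi(y))=0.
\]
So both terms on the right-hand side of~\eqref{energy} tend to zero for $U=U_n$. The first one gives $\E[U_n(1-U_n)]\to0$. The second one shows that $r_n(z)=\E|U_n(z)-U_n(0)|$ tends to zero in measure on the unit ball.

By stationarity $r_n(z)\le r_n(x)+r_n(z-x)$. Averaging over $|x|<1/2$ we see that $r_n(z)\to0$ for $|z|<1/2$, and hence for all $z$. Therefore $\bar U_n=|A|^{-1}\int_AU_n$ satisfies
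\[
\E[\bar U_n(1-\bar U_n)]\le\E[U_n(1-U_n)]+\frac1{|A|^2}\int_A\int_Ar_n(z-x)\,dx\,dz\to0,
\]
and the theorem follows from~\eqref{lln}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:space}]
Let $\mathcal A_k$ be the event that $\limsup_nS_n(\{|x|<k\})=1$, $k=1,2,\dots$ By Theorem~\ref{t:main} and symmetry, $\P(S_n(\{|x|<k\})>1-\eta)\to1/2$ for each $\eta\in(0,1)$. Hence $\P(\mathcal A_k)\ge1/2$.

By Lemma~\ref{l:noise}, almost surely the number of balls in every non-empty bounded open set is of order $\tau_n$. So if $A\subset A'$ are two such sets then $\limsup S_n(A')=1$ implies $\limsup S_n(A)=1$. Up to null sets, the events $\mathcal A_k$ therefore decrease to the event that $\limsup S_n(A)=1$ for all such $A$.

This event is translation-invariant and has probability at least $1/2$. The Poisson processes of Section~\ref{s:noise} are jointly ergodic under translations, so it has probability one. Exchanging the bins gives the statement about the lower limit.
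\end{proof}

\section{Dominance and monopoly on a torus}\label{s:torus}

\begin{proof}[Proof of Theorem~\ref{t:torus}]
Let $X_n$ and $\hat X_n$ be the total numbers of balls in the two bins, and let $x_n=X_n/\tau_n$ and $\hat x_n=\hat X_n/\tau_n$. By Theorem~\ref{t:main} with $A=\X$ we have $\min\{x_n,\hat x_n\}\to0$ in probability.

Split $\X$ into finitely many cubes $A_i$ of diameter less than $1/2$. Let $\mathcal B_n$ be the event that each $A_i$ contains at least $\tau_n|A_i|/2$ balls at time $n$. By Lemma~\ref{l:noise}, almost surely $\mathcal B_n$ holds for all large $n$. On $\mathcal B_n$ we have $N_n\ge c\tau_n$ and $\Theta_n\le Cx_n$ everywhere. Since $\psi(s)\le2^{\alpha-1}s^\alpha$, there is $K$ such that
\begin{equation}\label{drift}
\E[X_{n+1}-X_n\mid\F_n]\le K\sigma_{n+1}x_n^\alpha\qquad\text{on }\mathcal B_n.
\end{equation}

Choose $b>0$ with $Kb^{\alpha-1}\le1/2$. Fix $m$, and let $\nu$ be the first $n\ge m$ such that $x_n>b$ or $\mathcal B_n$ fails. For $m\le n<\nu$ we have $\E[x_{n+1}\mid\F_n]\le(1-\gamma_n/2)x_n$. Hence, with $t_n=\sum_{k<n}\gamma_k$, the sequence $x_ne^{(t_n-t_m)/2}$ stopped at $\nu$ is a non-negative supermartingale. It is almost surely bounded, and given $\F_m$ it exceeds $b$ with probability at most $x_m/b$. So for every $\eta>0$
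\[
\P\Big(x_m\le\eta b,\ \sup_nx_ne^{t_n/2}=\infty\Big)\le\eta+\P(\mathcal B_n\text{ fails for some }n\ge m).
\]
The same holds for the second bin. Letting $m\to\infty$ and then $\eta\to0$, we conclude that almost surely $x_n=O(e^{-t_n/2})$ or $\hat x_n=O(e^{-t_n/2})$. This proves $\P(\mathcal D)=1$.

Now let $(\rho_n)$ be bounded, so that $\rho_n\le C\gamma_n$. Put
\[
b_n=\frac{\E[X_{n+1}-X_n\mid\F_n]}{1+X_n}.
\]
The sequence $(1+X_n)\prod_{k<n}(1+b_k)^{-1}$ is a non-negative martingale, and so it is almost surely bounded. On the event that $x_n=O(e^{-t_n/2})$, the bound~\eqref{drift} gives, for large $n$,
\[
b_n\le K\rho_nx_n^{\alpha-1}=O\big(\gamma_ne^{-(\alpha-1)t_n/2}\big).
\]
This is summable, and hence $(X_n)$ is bounded on that event. The second bin is treated in the same way, and $\P(\mathcal M)=1$.
\end{proof}

\end{document}
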